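# The spectral radius of planar graphs from Euler's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák and Mohar proved that a planar graph of maximum degree $\Delta\ge4$ has spectral radius at most $\sqrt{8\Delta-16}+7.75$. We give a half-page proof of a stronger bound. It uses only a nonnegative eigenvector, the two standard edge bounds from Euler's formula, and the Cauchy–Schwarz inequality. The same method recovers their bounds for surfaces and for $K_{2,k}$-free graphs, and removes a logarithm from the dependence on the genus. It also shows that the extremal value for planar graphs is $\sqrt{8\Delta}+2+O(\Delta^{-1/2})$.

## 1. Introduction

Graphs are simple, finite or infinite, and $\Delta$ is an integer upper bound on their degrees. The spectral radius $\rho=\rho(G)$ is the supremum of $\langle f,Af\rangle$ over unit vectors $f\in\ell^2(V)$, where $A$ is the adjacency operator. Always $\rho\le\Delta$, and a vertex of degree $\Delta$ forces $\rho\ge\sqrt\Delta$.

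The operator $A$ is bounded and finitely supported vectors are dense. So $\rho(G)$ is the supremum of the spectral radii of the finite induced subgraphs, and **in all upper bounds we may assume that $G$ is finite**.

### Previous results

Hayes [5] proved that planar graphs satisfy $\rho\le2\sqrt{3(\Delta-3)}$ for $\Delta\ge6$, and asked whether the leading constant can be improved. The main theorem of Dvořák and Mohar [2] answers this: every planar graph satisfies

$$\rho\le\sqrt{8\Delta-16}+2\sqrt{15}<\sqrt{8\Delta-16}+7.75\qquad(\Delta\ge4).\tag{A}$$

For even $\Delta$ they construct an infinite planar graph with $\rho=\sqrt{8\Delta-16}$, so (A) is optimal up to the additive constant.

Theorems 5.1 and 5.2 of their arXiv version contain four companion bounds. Here $d=10$ for $g\le1$, $d=12$ for $g=2,3$, $d=2g+6$ for $g=4,5$, and $d=2g+4$ for $g\ge6$.

| | Hypothesis | Upper bound on $\rho$ |
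|---|---|---|
| (B) | planar, $\Delta\ge10$ | $\sqrt{8\Delta-80}+2\sqrt{21}$ |
| (C) | planar, no separating 4-cycle, $\Delta\ge10$ | $2\sqrt{\Delta-9}+2\sqrt{19}+2\sqrt{21}$ |
| (D) | Euler genus $g$, $\Delta\ge d+2$ | $\sqrt{8(\Delta-d)}+d$ |
| (E) | Euler genus $g$, no $K_{2,k}$ with $k\ge2$ given, $\Delta\ge d$ | $2\sqrt{\Delta-d+1}+2\sqrt{(k-1)(d-1)+1}+d$ |

They also prove $\rho\le\sqrt{8\Delta}+O(\sqrt g\log g)$, with $2\sqrt\Delta$ in place of $\sqrt{8\Delta}$ when a fixed $K_{2,k}$ is excluded. Their separate theorem on hyperbolic tessellations is not considered here.

Their proof of (A) has four ingredients:

1. A Kotzig-type theorem on edges whose ends have small degree sum.
2. A minimal-counterexample argument that splits the graph into a 2-degenerate graph and a graph of bounded degree.
3. Hayes's spectral bound for graphs with an orientation of small indegree.
4. The existence of an orientation of any planar graph with indegrees at most 3.

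As I recall it, the journal version of [2] lowers $2\sqrt{15}$ to $2\sqrt3$ by using Gonçalves's theorem [4] that a planar graph is a union of three forests, one of maximum degree at most 4. The authors' later account [3] also describes a proof by edge decomposition. I know of no earlier proof that avoids such a decomposition.

### What is new

The main contribution is the proof of the following theorem in Section 2. It uses none of the four ingredients, and no decomposition, discharging or induction.

**Theorem 1.** *Every planar graph satisfies $\rho\le\sqrt{8\Delta}+\sqrt{24}$.*

For $\Delta\ge4$ we have $\sqrt{8\Delta}-\sqrt{8\Delta-16}\le\sqrt{32}-4<1.66$. So Theorem 1 gives (A) with $6.56$ in place of $7.75$. **Section 2 alone is therefore a complete proof of (A).**

The remaining sections take the same argument further.

**Theorem 2.** *Let $G$ embed in a surface of Euler genus $g$, and put $h=\max(g-2,0)$.*

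*(a) If $\Delta\ge12$, then $\rho\le\sqrt{8\Delta-48}+2\sqrt3+\sqrt{8h}$.*

*(b) If $G$ has no $K_{2,k}$ subgraph, where $k\ge2$, then*
$$\rho\le2\sqrt\Delta+2\sqrt{3(k-1)}+2\sqrt3+\sqrt{3(k+1)h}.$$

This replaces $O(\sqrt g\log g)$ by $O(\sqrt g)$, which is the right order, as complete graphs show. The Appendix derives (B)–(E) and the bound $\sqrt{8\Delta-16}+2\sqrt3$ in their full ranges.

**Theorem 3.** *The supremum of $\rho$ over planar graphs with degrees at most $\Delta$ is $\sqrt{8\Delta}+2+O(\Delta^{-1/2})$.*

### Related ideas

The quantity maximized in Step 1 below is the weak-$\ell^2$ norm. Testing an operator on indicator functions is a classical idea from interpolation theory [7]. It also underlies the converses to the expander mixing lemma of Bollobás–Nikiforov, Bilu–Linial and Lev (see [6]), which lose a logarithmic factor. For graphs with a given number of vertices, Tait and Tobin [8] combine the eigenvalue equation with Euler's bounds, and Cai, Zeng and Zhang [1] count edges between level sets of an eigenvector. No result of these papers is used here.

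## 2. The short proof

We use only the fact that a planar graph on $n$ vertices has at most $3n$ edges, and at most $2n$ edges if it is bipartite.

**Step 1: choose one set.** Let $x\ge0$ be an eigenvector for $\rho$, and write $x(U)=\sum_{u\in U}x_u$. Choose a nonempty vertex set $S$ that maximizes $x(S)/\sqrt{|S|}$.

Let $N_j$ be the set of all vertices with at least $j$ neighbours in $S$, and put $n_j=|N_j|/|S|$. By the choice of $S$, we have $x(N_j)\le\sqrt{n_j}\,x(S)$. Summing the eigenvalue equation over $S$ counts $x_v$ once for each neighbour of $v$ in $S$, so $\rho\,x(S)=\sum_{j=1}^\Delta x(N_j)$. Since $x(S)>0$,

$$\rho\le\sum_{j=1}^{\Delta}\sqrt{n_j}.\tag{1}$$

**Step 2: count edges.** For any vertex sets $U,T$, let $e(U,T)=e(T,U)$ be the number of adjacent pairs $(u,v)\in U\times T$. Put $I=U\cap T$. The edges between $U\setminus T$ and $T$ form a bipartite graph. The count $e(I,T)$ involves only edges inside $T$, and counts an edge twice only if it lies inside $I$. Hence

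$$e(U,T)\le\bigl(2|U\setminus T|+2|T|\bigr)+\bigl(3|T|+3|I|\bigr)\le2|U|+6|T|.\tag{2}$$

Let $t_b=\sum_{j>b}n_j$. A vertex with $i>b$ neighbours in $S$ lies in exactly $i-b$ of the sets $N_j$ with $j>b$, so

$$|S|\,t_b=e(S,N_{b+1})-b\,|N_{b+1}|.\tag{3}$$

Thus $t_0\le\Delta$. Applying (2) to $(N_3,S)$ gives $t_2\le6$, and applying it to $(S,N_7)$ gives $t_6\le2$.

**Step 3: apply Cauchy–Schwarz.** Split the sum (1) into the ranges $j\le2$, $3\le j\le6$ and $j\ge7$. They have at most $2$, $4$ and $\Delta$ terms, so

$$\rho\le\sqrt{2t_0}+\sqrt{4t_2}+\sqrt{\Delta t_6}\le\sqrt{2\Delta}+\sqrt{24}+\sqrt{2\Delta}.$$

This proves Theorem 1. ∎

## 3. Better constants, surfaces, and excluding $K_{2,k}$

Formulas (1) and (3) hold in every finite graph, so Step 3 has a general form. Fix $\gamma\ge0$. Call a pair $(a,b)$ of nonnegative integers *valid* if

$$e(U,T)\le a|U|+b|T|+\gamma\quad\text{for all vertex sets }U,T.$$

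The pair $(\Delta,0)$ is valid. If $(a,b)$ is valid, then so is $(b,a)$.

**Lemma 4.** *Let $(\Delta,0)=(a_0,b_0),\dots,(a_r,b_r)=(0,\Delta)$ be valid pairs. Suppose that $p_i=a_{i-1}-a_i$ and $q_i=b_i-b_{i-1}$ are positive, and that $q_i/p_i$ is nondecreasing in $i$. Then*
$$\rho\le\sqrt\gamma+\sum_{i=1}^r\sqrt{p_iq_i}.$$

*Proof.* Put $t'_b=\max(t_b-\gamma/|S|,0)$ and $n'_j=t'_{j-1}-t'_j$. By (3), $t'_{b_i}\le a_i$. Also $0\le n'_j\le n_j$ and $\sum_j(n_j-n'_j)\le\gamma/|S|$. Since $n_j=0$ for $j>|S|$, formula (1) and Cauchy–Schwarz give

$$\rho\le\sum_j\sqrt{n'_j}+\sum_{j\le|S|}\sqrt{n_j-n'_j}\le\sum_j\sqrt{n'_j}+\sqrt\gamma.$$

Let $w_0=0$ and $w_i=\sqrt{q_i/p_i}$. For $b_{i-1}<j\le b_i$, use $2\sqrt{n'_j}\le1/w_i+w_in'_j$. Summation by parts gives

$$2\sum_j\sqrt{n'_j}\le\sum_{i=1}^r\frac{q_i}{w_i}+\sum_{i=1}^r(w_i-w_{i-1})\,t'_{b_{i-1}}.$$

The first sum on the right equals $\sum_i\sqrt{p_iq_i}$. The second is at most $\sum_i(w_i-w_{i-1})a_{i-1}=\sum_iw_ip_i=\sum_i\sqrt{p_iq_i}$. ∎

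*Proof of Theorem 2(a).* By Euler's formula, an $n$-vertex graph on the surface has at most $3(n+h)$ edges, and at most $2(n+h)$ if it is bipartite. So (2) holds with $8h$ added on the right. Also

$$e(U,T)\le|E(G[U\cup T])|+|E(G[U\cap T])|\le3|U|+3|T|+6h.$$

Now apply Lemma 4 with $\gamma=8h$ to

$$(\Delta,0),\ (6,2),\ (3,3),\ (2,6),\ (0,\Delta).$$

The ratios $q_i/p_i$ are $\frac2{\Delta-6},\frac13,3,\frac{\Delta-6}2$, which are nondecreasing for $\Delta\ge12$. ∎

It follows that, for every $\Delta$,

$$\rho\le\sqrt{8\Delta}+2\sqrt3+\sqrt{8h}.\tag{4}$$

Indeed, for $\Delta\ge6$ use (a) with the degree bound $\Delta+6$, and for $\Delta<6$ use $\rho\le\Delta$.

*Proof of Theorem 2(b).* Put $\kappa=3(k-1)$ and $m=\kappa+6\ge9$. If $\Delta<\kappa$, then $\sqrt{8\Delta}\le2\sqrt\Delta+2\sqrt\kappa$, and (4) suffices. So assume $\Delta\ge\kappa$.

Take the bipartite graph between $U\setminus T$ and $T$. Delete the isolated vertices of $U\setminus T$, and contract one edge at each other vertex of $U\setminus T$. This leaves a loopless multigraph on $T$, embedded in the same surface. Parallel edges come from distinct common neighbours, so multiplicities are at most $k-1$. The multigraph therefore has at most $\kappa(|T|+h)$ edges, and

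$$e(U,T)\le e(U\setminus T,T)+e(T,T)\le|U|+m(|T|+h).$$

Apply Lemma 4, with degree bound $\Delta+m$ and $\gamma=mh$, to

$$(\Delta+m,0),\ (m,1),\ (6,2),\ (3,3),\ (2,6),\ (1,m),\ (0,\Delta+m).$$

The ratios are $\frac1\Delta,\frac1\kappa,\frac13,3,\kappa,\Delta$. We obtain $\rho\le2\sqrt\Delta+2\sqrt\kappa+2\sqrt3+\sqrt{mh}$. ∎

## 4. Sharpness: proof of Theorem 3

### Lower bound

We modify the example of [2] by adding paths within its levels. Let $r=\lfloor\Delta/2\rfloor-3\ge1$. Level 0 is a single edge. For each edge $uv$ inside level $i$, add to level $i+1$ a new path with $r$ edges, and join all its vertices to $u$ and $v$. Each such step glues a planar graph along an edge, so planarity is preserved. All degrees are at most $2r+6\le\Delta$.

Put $\theta=1+1/r$. Level $i\ge1$ contains $r^i$ edges and $\theta r^i$ vertices. Let $f=r^{-i/2}$ on level $i$ for $1\le i\le L$, and $f=0$ elsewhere. Then

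$$\|f\|^2=L\theta,\qquad\langle f,Af\rangle=2L+4(L-1)\theta\sqrt r.$$

Letting $L\to\infty$ gives $\rho\ge4\sqrt r+2/\theta=\sqrt{8\Delta}+2-O(\Delta^{-1/2})$.

*Remark.* The original example has $\Delta=2r+2$. It starts with a pair of vertices and repeatedly gives each new pair $2r$ common neighbours, grouped into pairs that are consecutive in the drawing. The same test vector gives $\rho\ge4\sqrt r=\sqrt{8\Delta-16}$. All edges join consecutive levels, and each vertex has at most two neighbours in the preceding level. So $(2,2)$ is valid with $\gamma=0$, and Lemma 4 gives equality.

### Upper bound

Let $G$ be planar, let $\Delta\ge20$, and keep the notation of Section 2. Put $b=\lceil(\Delta+9)/2\rceil$, so that $13<b<\Delta$. We claim that

$$\tfrac16n_5+t_{13}\le2\qquad\text{and}\qquad n_3+2t_b\le3.\tag{5}$$

Let $B,X$ be disjoint vertex sets, and put $Y=B\cup X$. Since $e(S\setminus Y,Y)\le2|S\cup Y|$ and $e(B,B)\le6|B|$,

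$$e(S,B)+e(S,X)\le2|S|+8|B|+2|X\setminus S|+e(B,X)+e(X\cap S,Y).\tag{6}$$

For the first claim, take $B=N_{14}$. Planar graphs are greedily 6-colourable, so there is an independent set $X\subseteq N_5\setminus B$ with $|B|+|X|\ge|N_5|/6$. The last two terms of (6) are at most $2|B|+2|X|$ and $2|B|+2|X\cap S|$. Also $e(S,X)\ge5|X|$. Thus

$$e(S,B)+|X|\le2|S|+12|B|.$$

By (3), this says $|S|t_{13}+|B|+|X|\le2|S|$, which proves the first claim.

For the second, take $B=N_{b+1}$ and $X=N_3\setminus(S\cup B)$. The last term of (6) vanishes. Moreover $e(S,X)\ge3|X|$ and $e(B,X)\le\Delta|B|-e(S,B)$. Thus

$$2e(S,B)+|X|\le2|S|+(\Delta+8)|B|.$$

By (3) and $2b\ge\Delta+9$, we get $2|S|t_b+|B|+|X|\le2|S|$. Since $|N_3|\le|S|+|B|+|X|$, the second claim follows.

Write $t_b=1-\delta$, so that $|\delta|\le1$, and put $M=b+473$. The numbers $n_j$ are nonincreasing. By (5) and Cauchy–Schwarz,

$$\begin{aligned}
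\sqrt{n_1}+\sqrt{n_2}&\le\sqrt{2\Delta},\\
\sqrt{n_3}+\sqrt{n_4}&\le1+n_3\le2+2\delta,\\
\sum_{j=5}^b\sqrt{n_j}&\le\sqrt{486\cdot\tfrac16n_5}+\sqrt{(b-13)(t_{13}-t_b)}\le\sqrt{M(1+\delta)},\\
\sum_{j>b}\sqrt{n_j}&\le\sqrt{(\Delta-b)t_b}\le\sqrt{M(1-\delta)}.
\end{aligned}$$

In the third line, the nine terms with $5\le j\le13$ are each bounded by $\sqrt{n_5}$. Squaring shows that $\sqrt{1+\delta}+\sqrt{1-\delta}\le2-\delta^2/4$. So (1) gives

$$\rho\le\sqrt{2\Delta}+2\sqrt M+2+\Bigl(2\delta-\tfrac14\sqrt M\,\delta^2\Bigr)\le\sqrt{2\Delta}+2\sqrt M+2+\frac4{\sqrt M}.$$

As $M=\Delta/2+O(1)$, the right side is $\sqrt{8\Delta}+2+O(\Delta^{-1/2})$. ∎

## Appendix: recovering the earlier constants

**The bound $\sqrt{8\Delta-16}+2\sqrt3$ for $\Delta\ge2$.** For $\Delta\ge12$, use Theorem 2(a). On $[2,12]$ the bound is at least $\Delta$, because it is concave and this holds at both endpoints.

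**(B).** For $\Delta\ge12$, use Theorem 2(a) and $\sqrt{32}+2\sqrt3<2\sqrt{21}$. For $\Delta=10,11$, apply Lemma 4 to $(\Delta,0),(3,3),(0,\Delta)$. This gives Hayes's bound $2\sqrt{3(\Delta-3)}$, which suffices.

**(C).** Suppose $G$ contains a $K_{2,3}$ and a further vertex. That vertex lies in a face of the $K_{2,3}$, whose boundary 4-cycle separates it from the fifth vertex of the $K_{2,3}$. So either $G$ has five vertices, and (C) is trivial, or $G$ has no $K_{2,3}$. In the second case Theorem 2(b) gives

$$\rho\le2\sqrt\Delta+2\sqrt6+2\sqrt3<2\sqrt{\Delta-9}+14.4,$$

and $14.4<2\sqrt{19}+2\sqrt{21}$.

**(D) and (E).** We need only $d\ge10$ and $d\ge2h+8$. If $\Delta\le d+8$, both bounds are at least $\Delta$. So let $\Delta\ge d+8$. We use $\sqrt y+\sqrt z\le\sqrt{2(y+z)}$, and the fact that the two differences of square roots below decrease with $\Delta$.

Bound (D) follows from Theorem 2(a) and

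$$\begin{aligned}
\sqrt{8\Delta-48}-\sqrt{8(\Delta-d)}&\le\sqrt{8d+16}-8\le(d-4)/3,\\
2\sqrt3+\sqrt{8h}&\le\sqrt{8d-40}\le(2d-1)/3.
\end{aligned}$$

For (E), Theorem 2(b) gives

$$\rho\le2\sqrt\Delta+\sqrt{k-1}\,\bigl(2\sqrt3+\sqrt{3h}\bigr)+\bigl(2\sqrt3+\sqrt{6h}\bigr).$$

It remains to note that $3d/4+1\le d$ and

$$\begin{aligned}
2\sqrt\Delta-2\sqrt{\Delta-d+1}&\le2\sqrt{d+8}-6\le d/4,\\
2\sqrt3+\sqrt{3h}&\le\sqrt{3d}\le2\sqrt{d-1},\\
2\sqrt3+\sqrt{6h}&\le\sqrt{6d-24}\le d/2+1.
\end{aligned}$$
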